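\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Hessian and the second fundamental form]{The Hessian and the second fundamental form\\ of the locus of cubic threefolds in $\mathcal A_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

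\begin{document}

\begin{abstract}
We compute, at every point, the second fundamental form of the locus of intermediate Jacobians of cubic threefolds in $\cA_5$. It is the polarization of a single quintic $H+BF$, where $F$ is the cubic, $H$ is its Hessian and $B$ is a quadric given by periods. Its composition with the multiplication map of the Jacobian ring is six times the identity. This corrects a theorem of Colombo, Frediani, Naranjo and Pirola, which states that the composition is zero. We also prove that $B$ satisfies no algebraic relation with holomorphic coefficients, and that the asymptotic directions at a general point form a smooth Calabi--Yau fourfold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}

The intermediate Jacobian $JX$ of a smooth cubic threefold $X\subset\bP^4$ is a principally polarized abelian fivefold. By the work of Clemens and Griffiths \cite{cg}, the period map identifies the moduli space of cubic threefolds with a $10$-dimensional locus $\cC\subset\cA_5$. Its differential is a multiplication map in the Jacobian ring (see \cite{carl_g}). The subject of this paper is the next invariant of the embedding, its second fundamental form with respect to the Siegel metric.

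For the Torelli map of curves, this form was related to the second Gaussian map in \cite{cpt} and was completely described, by means of a meromorphic bidifferential, in \cite{cfg}. A description of the same kind has recently been given for the Prym map in \cite{bcfg}. The study of $\cC$ was begun by Colombo, Frediani, Naranjo and Pirola in \cite{cfnp}; see \cite{cfnp2} for the related case of $(2,2)$-threefolds. These two papers consider the composition of the second fundamental form with a multiplication map. For cubic threefolds, we determine the form itself.

Let $X=\{F=0\}$, and let $R_F=S/J_F$ be its Jacobian ring, where $S=\bC[x_0,\dots,x_4]$. At $JX$, the conormal sequence of $\cC$ reads
\[
0\lra J^2_F\lra S^2\stackrel{q}{\lra}R^2_F\lra 0,
\]
and $J^2_F$ consists of the polar quadrics $\partial_vF$, with $v\in V=\bC^5$. The second fundamental form and the multiplication give maps
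\begin{equation}\label{mII}
V\cong J^2_F\xrightarrow{\ II\ }\Sym^2R^2_F\xrightarrow{\ m_F\ }R^4_F\cong V .
\end{equation}
A tangent vector to $\cA_5$ is a symmetric matrix $\xi$, to which we attach the operator $D_\xi=\frac12\sum\xi_{ij}\partial_i\partial_j$. The tangent space $T$ of $\cC$ is defined by $D_\xi F=0$. Let $H=\det(\partial_i\partial_jF)$ be the Hessian, and let $\Omega$ be the standard generator of $H^0(\bP^4,\Omega^4_{\bP^4}(5))$. We prove the following formula (see Theorem~\ref{main}).

\begin{thm}\label{A}
For every smooth cubic threefold $X=\{F=0\}$, there is a unique quadratic form $B_F$ such that
\[
II(\partial_vF)(\xi,\eta)=\partial_vD_\xi D_\eta\,(H+B_FF)
\qquad\text{for all } v\in V,\ \xi,\eta\in T .
\]
It is determined by the condition that the five classes
\[
\Res\frac{\left(\partial_kH+\tfrac12F\,\partial_kB_F\right)\Omega}{F^3}\in H^3(X,\bC)
\]
have type $(1,2)$.
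\end{thm}

The first consequence concerns the composition \eqref{mII} (see Theorem~\ref{six}).

\begin{thm}\label{B}
At every point of $\cC$ we have $m_F\circ II=6\Id$. In particular, $II$ is everywhere injective, and $\Sym^2R^2_F=\Im(II)\oplus\Ker(m_F)$.
\end{thm}

This agrees with \cite[Theorem~6.8]{cfnp}, which says that $m_F\circ II$ is a multiple of the identity. It contradicts the main theorem of that paper, \cite[Theorems~1.1 and~8.1]{cfnp}, which says that the multiple is zero. For this reason we begin with a short argument, independent of Theorem~\ref{A}, showing that the trace of $m_F\circ II$ is $30$. We also check the value directly on the Fermat cubic, and in Remark~\ref{gap} we indicate the step of \cite{cfnp} that fails. What does lie in $\Ker(m_F)$ is the non-holomorphic part of $II$, namely the contribution of $B_FF$.

Theorem~\ref{A} reduces the $275$ components of $II$ to explicit polynomials in $F$ and the $15$ coefficients of $B_F$. No further reduction is possible (see Theorem~\ref{independence}). Denote by $\cU\subset S^3$ the open set of equations of smooth cubics.

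\begin{thm}\label{C}
The $15$ coefficients of $B_F$ are algebraically independent over the ring of holomorphic functions on any non-empty connected open subset of $\cU$.
\end{thm}

Thus the algebraic identities satisfied by $II$ along $\cC$ are exactly those satisfied by the formula of Theorem~\ref{A} with an arbitrary quadric in place of $B_F$. Questions about $II$ at a general point then become algebraic. We apply this to the asymptotic directions, studied for curves in \cite{cfp}. They form the base scheme in $\bP T$ of the quadrics in the image of $II$ (see Theorem~\ref{CY}).

\begin{thm}\label{D}
For $F$ outside a nowhere dense real analytic subset of $\cU$, the scheme of asymptotic directions is a smooth complete intersection of five quadrics in $\bP^9$. Hence it is a Calabi--Yau fourfold of degree $32$.
\end{thm}

Our method is to compute the Siegel connection on Griffiths residues; we do not use Prym varieties or any result of \cite{cfnp}. Each tangent vector $\xi\in R^3_F$ has a unique representative $P_\xi\in S^3$ along which the natural frame of the Hodge bundle is parallel, and $II(\partial_vF)(\xi)$ is the class of $\partial_vP_\xi$. The main step is an identity for the second derivatives of the Hessian. It shows that the quartics $\partial_kH$ give an algebraic splitting of the Hodge filtration, for which the corresponding representative is $D_\xi H$. The quadric $B_F$ is the difference between this splitting and the Hodge decomposition. It plays the role that the non-holomorphic Eisenstein series of weight $2$ plays for elliptic curves.

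The paper is organized as follows. Section~\ref{sec2} fixes the conventions. In Section~\ref{sec3} we prove the trace formula and compare it with \cite{cfnp}. Section~\ref{sec4} contains the identities for the Hessian, and Section~\ref{sec5} the proofs of Theorems~\ref{A} and~\ref{B}. Theorems~\ref{C} and~\ref{D} are proved in Sections~\ref{sec6} and~\ref{sec7}.

\section{Notation and preliminaries}\label{sec2}

Throughout, $F\in\cU$ and $X=\{F=0\}\subset\bP V$. We write $F_i=\partial_iF$, $F_{ij}=\partial_i\partial_jF$, $H_i=\partial_iH$, and so on, and we set
\[
f(u,v,w)=\partial_u\partial_v\partial_wF\qquad(u,v,w\in V).
\]
Let $M=(F_{ij})$, so that $H=\det M$. Its value $M_v$ at $v\in V$ is the Hessian matrix of the quadric $\partial_vF$. We regard $x=(x_i)$ as a column vector.

\subsection*{The Jacobian ring}
The $F_i$ form a regular sequence, so they have no syzygy with linear coefficients. Hence the map
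\[
a\longmapsto L_aF:=\sum_n(ax)_nF_n
\]
is an isomorphism from the space of $5\times5$ matrices onto $J^3_F$. The ring $R_F$ has Hilbert function $1,5,10,10,5,1$. The class of $H$ generates $R^5_F$, since its Grothendieck residue is the Milnor number $32$ (see \cite[Chapter~5]{gh}). Let $\lambda\colon R^5_F\to\bC$ be the linear form with $\lambda(H)=1$. By Macaulay's theorem, the pairings $\lambda(AA')$ between $R^i_F$ and $R^{5-i}_F$ are perfect. The isomorphisms in \eqref{mII} are $v\mapsto\partial_vF$ and $A\mapsto(\lambda(x_iA))_i$.

For a symmetric matrix $\xi$ we have $D_\xi(x_ix_j)=\xi_{ij}$ and
\begin{equation}\label{leibniz}
D_\xi(AA')=(D_\xi A)A'+A\,D_\xi A'+\sum_{k,l}\xi_{kl}\,\partial_kA\,\partial_lA' .
\end{equation}
The space $T=\{\xi\mid D_\xi F=0\}$ is the annihilator of $J^2_F$, so $T=(R^2_F)^*$. We identify it with $R^3_F$: a cubic $P$ \emph{represents} $\xi\in T$ if $\xi_{ij}=\lambda(x_ix_jP)$ for all $i,j$. From \eqref{leibniz} we get
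\begin{equation}\label{DL}
\partial_vD_\eta(L_aF)=\tr(M_v\,a\,\eta)\qquad(\eta\in T).
\end{equation}
We view $\Sym^2R^2_F\subset R^2_F\otimes R^2_F$ as the space of symmetric bilinear forms on $T$, and we put $m_F(A\otimes A')=AA'$.

\subsection*{Residues}
For $A\in S^{3k-5}$, put $[A/F^k]=\Res(A\Omega/F^k)\in H^3(X,\bC)$. Let $\langle\ ,\ \rangle$ be the intersection form and $\nabla^{GM}$ the Gauss--Manin connection over $\cU$. The first three of the following facts are due to Griffiths \cite{gr} (see also \cite[Chapter~6]{voisin}), and the last one to Carlson and Griffiths \cite{carl_g}.

\begin{prop}\label{residues}\leavevmode
\begin{enumerate}
\item The classes $\omega_i=[x_i/F^2]$ form a basis of $H^{2,1}(X)$, and $A\mapsto[A/F^3]$ induces an isomorphism $R^4_F\cong H^3(X,\bC)/H^{2,1}(X)$.
\item For $A^0,\dots,A^4\in S^2$, we have $\left[\sum A^nF_n/F^3\right]=\frac12\left[\sum\partial_nA^n/F^2\right]$.
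\item For $P\in S^3=T_F\cU$, we have $\nabla^{GM}_P\omega_i=-2[x_iP/F^3]$.
\item There is a constant $c\neq0$ such that $\langle\omega_i,[A/F^3]\rangle=c\,\lambda(x_iA)$ for all $A\in S^4$.
\end{enumerate}
\end{prop}

\subsection*{The Siegel connection}
We pull all bundles back to $\cU$. The period map $\cU\to\cC$ is an orbifold submersion, with differential $S^3\to R^3_F$. Let $E$ be the Hodge bundle, with fiber $H^{2,1}(X)$ and holomorphic frame $\omega=(\omega_i)$. The Chern connection $\nabla$ of the Hodge metric is $\nabla^{GM}$ followed by the projection onto $E$ along $H^{1,2}(X)$. It induces the Chern connection of the Siegel metric on $\Omega^1_{\cA_5}\cong\Sym^2E$.

Under this isomorphism, $\omega_i\omega_j$ corresponds to a constant multiple of the $1$-form $\langle\omega_i,\nabla^{GM}\omega_j\rangle$, whose value on $P$ is $-2c\,\lambda(x_ix_jP)$. We identify $S^2$ with $\Sym^2E$ by $x_i\mapsto\omega_i$, and we choose the constant so that the codifferential $q$ is the projection $S^2\to R^2_F=T^*$. The conormal bundle then has fiber $J^2_F$. If $\widetilde\Gamma$ is a local section of it with value $\Gamma$ at $F$, and $P$ represents $\xi$, then by definition
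\[
II(\Gamma)(\xi)=q(\nabla_P\widetilde\Gamma)\in R^2_F,\qquad II(\Gamma)(\xi,\eta)=D_\eta\big(II(\Gamma)(\xi)\big).
\]
This is the map denoted by $II_{\cC/\cA_5}$ in \cite{cfnp}. The form $II(\Gamma)$ is symmetric because the Siegel metric is K\"ahler.

\section{Horizontal cubics and a trace formula}\label{sec3}

We say that $P\in S^3$ is \emph{horizontal} at $F$ if $\nabla_P\omega_m=0$ for all $m$. By Proposition~\ref{residues}(3), this means that $[x_mP/F^3]\in H^{1,2}(X)$ for all $m$.

\begin{lem}\label{horizontal}
Every $\xi\in T$ has a unique horizontal representative $P_\xi$, and
\[
II(\partial_vF)(\xi)=\partial_vP_\xi\quad\text{in }R^2_F .
\]
\end{lem}

\begin{proof}
Two representatives of $\xi$ differ by $L_aF$ for a unique matrix $a$. By Proposition~\ref{residues}(2),
\begin{equation}\label{vertical}
[x_m\,L_aF/F^3]=\tfrac12\big((a\omega)_m+\tr(a)\,\omega_m\big).
\end{equation}
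The map $a\mapsto a+\tr(a)\Id$ is bijective. So, starting from any representative $P$, there is exactly one $a$ for which the $(2,1)$ components of the five classes $[x_m(P+L_aF)/F^3]$ vanish.

Along the line $F+tP_\xi$, the quadrics $\partial_vF+t\,\partial_vP_\xi$ form a section of the conormal bundle, written in the frame $\omega$. The covariant derivative of this frame vanishes at $t=0$. Hence the covariant derivative of the section at $t=0$ is $\partial_vP_\xi$.
\end{proof}

\begin{prop}\label{trace}
For every $F\in\cU$ and $\xi\in T$, we have
\begin{equation}\label{euler}
\sum_ix_i\cdot II(F_i)(\xi)=3\xi\quad\text{in }R^3_F .
\end{equation}
The endomorphism $m_F\circ II$ of $V$ has trace $30$.
\end{prop}

\begin{proof}
By Lemma~\ref{horizontal}, equation \eqref{euler} is Euler's formula for $P_\xi$. Let $\xi^{(1)},\dots,\xi^{(10)}$ be a basis of $R^3_F$, and let $e_1,\dots,e_{10}$ be the dual basis of $R^2_F$. Then $II(F_i)=\sum_\alpha e_\alpha\otimes II(F_i)(\xi^{(\alpha)})$, so
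\[
\tr(m_F\circ II)=\sum_i\lambda\big(x_i\,m_F(II(F_i))\big)=\sum_\alpha\lambda\big(e_\alpha\cdot3\xi^{(\alpha)}\big)=30.\qedhere
\]
\end{proof}

Notice that, by \eqref{euler}, the quadrics in the image of $II$ never have a common singular point in $\bP T$.

\begin{ex}\label{fermat}
Let $F=\frac16\sum x_i^3$, so that $J_F=(x_0^2,\dots,x_4^2)$ and $H=x_0x_1x_2x_3x_4$. The cubic $P=x_0x_1x_2$ is horizontal. Indeed, for $m\le2$ the class $[x_mP/F^3]$ is zero by Proposition~\ref{residues}(2). For $m=3,4$ it is an eigenvector of the diagonal group $\mu_3^5$ whose character does not occur in $H^{2,1}(X)$, so it has type $(1,2)$. The same holds for all squarefree cubic monomials. Lemma~\ref{horizontal} gives
\[
II(F_0)=\sum_{1\le i<j\le4}x_kx_l\otimes x_ix_j,\qquad\text{where }\{i,j,k,l\}=\{1,2,3,4\}.
\]
Hence $m_F(II(F_0))=6\,x_1x_2x_3x_4$, which is not zero in $R^4_F$.
\end{ex}

\begin{rem}\label{gap}
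The disagreement with \cite[Theorem~8.1]{cfnp} originates in \cite[Proposition~6.5]{cfnp}. There one works over the space of pairs $(X,l)$, where $l\subset X$ is a non-special line. The polars of the points of $l$ define a rank $2$ subbundle $\mathcal V^*$ of the pullback of $\Omega^1_{\cA_5}$, with second fundamental form $\widetilde{II}$. The proof of that proposition asserts that $\widetilde{II}$ vanishes in the directions tangent to the Fano surface of $X$, because the periods are constant in those directions.

Along the Fano surface, the ambient bundle and its connection are indeed trivial, but $\mathcal V^*$ is not constant. Under $V\cong J^2_F$ it is the tautological subbundle. Its second fundamental form is therefore the differential of the embedding of the Fano surface in the Grassmannian of lines, which is injective. Proposition~6.5 is used in \cite[Theorem~6.6]{cfnp} to express $m_F\circ II$ through a Gaussian map, and the proof of the vanishing rests on that expression.
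\end{rem}

\section{The Hessian and the Hodge filtration}\label{sec4}

Let $(C^{mn})$ be the adjugate matrix of $M$. It is symmetric, its entries are quartics, and
\begin{equation}\label{adj}
\sum_nC^{mn}F_{nl}=\delta_{ml}H,\qquad\sum_n\partial_nC^{mn}=0 .
\end{equation}
The second equality is the classical Piola identity. It expresses that the wedge product of the four forms $dF_i$, $i\ne m$, is closed.

\begin{lem}\label{identities}
For all $m,k$ and all $\xi\in T$, we have
\begin{align}
x_mH_k&=\delta_{mk}H+2\sum_n(\partial_kC^{mn})F_n,\label{first}\\
x_mD_\xi H&=\sum_k\xi_{mk}H_k+2\sum_n(D_\xi C^{mn})F_n.\label{second}
\end{align}
\end{lem}

\begin{proof}
Euler's formula $\sum_lF_{nl}x_l=2F_n$ and \eqref{adj} give
\begin{equation}\label{cramer}
x_mH=2\sum_nC^{mn}F_n .
\end{equation}
Applying $\partial_k$ and using \eqref{adj} again, we obtain \eqref{first}.

Now apply $D_\xi$ to \eqref{cramer}. Since $D_\xi F_n=0$, formula \eqref{leibniz} yields
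\begin{equation}\label{step}
x_mD_\xi H+\sum_k\xi_{mk}H_k=2\sum_n(D_\xi C^{mn})F_n+2\sum_{k,l,n}\xi_{kl}(\partial_kC^{mn})F_{nl}.
\end{equation}
Differentiating the first equality of \eqref{adj} gives
\[
\sum_n(\partial_kC^{mn})F_{nl}=\delta_{ml}H_k-\sum_nC^{mn}F_{nkl}.
\]
As $\sum_{k,l}\xi_{kl}F_{nkl}=2D_\xi F_n=0$, the last term of \eqref{step} equals $2\sum_k\xi_{mk}H_k$. This proves \eqref{second}.
\end{proof}

Set $\varphi_k=[H_k/F^3]$ and $\varphi=(\varphi_k)$.

\begin{prop}\label{splitting}\leavevmode
\begin{enumerate}
\item We have $\lambda(x_mH_k)=\delta_{mk}$. Hence $\langle\omega_m,\varphi_k\rangle=c\,\delta_{mk}$, and the classes $\omega_m,\varphi_k$ form a basis of $H^3(X,\bC)$.
\item For $\xi\in T$, the cubic $D_\xi H$ represents $\xi$.
\item For $\xi\in T$, we have $[x_mD_\xi H/F^3]=(\xi\varphi)_m$ in $H^3(X,\bC)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement follows from \eqref{first} and Proposition~\ref{residues}. Multiplying \eqref{second} by $x_j$, we then get $\lambda(x_jx_mD_\xi H)=\xi_{mj}$, which is the second one. Finally, by Proposition~\ref{residues}(2), the last sum in \eqref{second} contributes the class $\left[D_\xi\left(\sum_n\partial_nC^{mn}\right)/F^2\right]$ to $[x_mD_\xi H/F^3]$. This class is zero by \eqref{adj}.
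\end{proof}

The next lemma will give both the symmetry and the uniqueness of the non-holomorphic term. Its proof uses the center of a cubic form, introduced by Harrison \cite{harrison}; we include the standard facts about it that we need.

\begin{lem}\label{rigid}
Let $\gamma$ be a $5\times5$ matrix such that $\tr(M_v\,\xi\gamma\eta)=0$ for all $v\in V$ and $\xi,\eta\in T$. Then $\gamma=0$.
\end{lem}

\begin{proof}
Let $Z$ be the space of matrices $a$ such that $f(au,v,w)$ is symmetric in $u,v,w$. Such a matrix can be moved from any argument of $f$ to any other. For $a,b\in Z$ we have
\[
f(abu,v,w)=f(bu,av,w)=f(u,av,bw)=f(au,v,bw)=f(bau,v,w).
\]
Since $X$ is not a cone, $ab=ba$. Then $f(abu,v,w)=f(u,bav,w)=f(u,abv,w)$, so $ab\in Z$. If $a\in Z$ and $a^2=0$, then $f(au,au,w)=f(a^2u,u,w)=0$ for all $u,w$. Since $X$ is smooth, this forces $a=0$. Thus $Z$ is a reduced commutative algebra of matrices, and $V$ has a basis of common eigenvectors of $Z$.

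Fix $\xi\in T$ and put $a=\xi\gamma$. By \eqref{DL} and the hypothesis, the quadric $\partial_v(L_aF)$ is annihilated by $T$. So there is a matrix $b$ such that $\partial_v(L_aF)=\partial_{bv}F$ for all $v$. Euler's formula gives $3L_aF=L_bF$, hence $b=3a$. Therefore $3f(av,u,w)=\partial_u\partial_v\partial_w(L_aF)$ is symmetric, and $\xi\gamma\in Z$.

Let $u$ be a common eigenvector of $Z$, and let $\ell$ be the linear form with coefficient vector $\gamma u$. For every linear form $\ell'$ vanishing at $u$ and every $\xi\in T$, we have $D_\xi(\ell'\ell)=\ell'(\xi\gamma u)=0$. Hence $\ell'\ell\in J^2_F$. If $\ell\neq0$, two independent quadrics of this form give a linear syzygy among the $F_i$, which is impossible. So $\gamma$ vanishes on a basis of $V$.
\end{proof}

\section{Main theorem}\label{sec5}

There is a unique matrix $\beta=\beta_F$ such that
\begin{equation}\label{beta}
\varphi_k+\sum_j\beta_{kj}\,\omega_j\in H^{1,2}(X)\qquad(k=0,\dots,4).
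\end{equation}
Since $H^{1,2}(X)$ is Lagrangian and is spanned by the $\overline\omega_l$, this matrix is given by
\begin{equation}\label{periods}
\beta_F=-\big(\langle\varphi_k,\overline\omega_l\rangle\big)_{k,l}\cdot\big(\langle\omega_j,\overline\omega_l\rangle\big)_{j,l}^{-1}.
\end{equation}
In particular, it is a real analytic function of $F$.

\begin{thm}\label{main}
The matrix $\beta_F$ is symmetric. Put $B_F=\sum\beta_{jk}x_jx_k$. Then, for all $v\in V$ and $\xi,\eta\in T$,
\begin{equation}\label{formula}
II(\partial_vF)(\xi,\eta)=\partial_vD_\xi D_\eta H+2\tr(M_v\,\xi\beta\eta)=\partial_vD_\xi D_\eta(H+B_FF).
\end{equation}
No other quadratic form has this property.
\end{thm}

\begin{proof}
Consider the cubic
\[
P=D_\xi H+2L_{\xi\beta}F-\tr(\xi\beta)F .
\]
The last two terms lie in $J_F$, so $P$ represents $\xi$ by Proposition~\ref{splitting}(2). By Proposition~\ref{splitting}(3) and \eqref{vertical},
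\[
[x_mP/F^3]=(\xi\varphi)_m+(\xi\beta\omega)_m+\tr(\xi\beta)\omega_m-\tr(\xi\beta)\omega_m=\big(\xi(\varphi+\beta\omega)\big)_m .
\]
This class has type $(1,2)$ by \eqref{beta}. Hence $P=P_\xi$. Lemma~\ref{horizontal} gives $II(\partial_vF)(\xi,\eta)=\partial_vD_\eta P$, and the first equality in \eqref{formula} follows from \eqref{DL} and $D_\eta F=0$.

Both $II(\partial_vF)(\xi,\eta)$ and $\partial_vD_\xi D_\eta H$ are symmetric in $\xi$ and $\eta$. Therefore
\[
\tr(M_v\,\xi\beta\eta)=\tr(M_v\,\eta\beta\xi)=\tr(M_v\,\xi\beta^{t}\eta),
\]
where the last step is obtained by transposing. By Lemma~\ref{rigid}, $\beta=\beta^t$.

Let $\gamma$ be any symmetric matrix and $B=x^t\gamma x$. By \eqref{leibniz}, we have $D_\xi(BF)=\tr(\xi\gamma)F+2L_{\xi\gamma}F$. Hence
\begin{equation}\label{BF}
\partial_vD_\xi D_\eta(BF)=2\tr(M_v\,\xi\gamma\eta).
\end{equation}
This gives the second equality in \eqref{formula}. Together with Lemma~\ref{rigid}, it also gives the uniqueness.
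\end{proof}

Since $\frac12\partial_kB_F=\sum_j\beta_{kj}x_j$, the classes in \eqref{beta} are those of Theorem~\ref{A}, which is therefore proved.

\begin{thm}\label{six}
For every $F\in\cU$, we have $m_F(II(\partial_vF))=6\,\partial_vH$ in $R^4_F$. Equivalently, $m_F\circ II=6\Id$.
\end{thm}

\begin{proof}
Let $A$ be a quartic. The bilinear form $D_\xi D_\eta A$ on $T$ is the tensor
\[
\frac14\sum_{i,j,k,l}(\partial_i\partial_j\partial_k\partial_lA)\;x_ix_j\otimes x_kx_l\in R^2_F\otimes R^2_F .
\]
By Euler's formula, its image under $m_F$ is $\frac{4!}{4}A=6A$. We apply this to $A=\partial_v(H+B_FF)$. Since $F$ and $\partial_vF$ lie in $J_F$, the class of $A$ in $R^4_F$ is that of $\partial_vH$. By Proposition~\ref{splitting}(1), it corresponds to $v$.
\end{proof}

Theorem~\ref{B} follows at once.

\begin{rem}\label{mult}
For a linear form $\ell$, the quadric $D_\xi(\ell F)$ lies in $J^2_F$, so $D_\xi D_\eta(\ell F)=0$. Hence, for $\Gamma=\partial_vF$,
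\[
II(\Gamma)(\xi,\eta)=D_\xi D_\eta\,(\partial_vH+B_F\cdot\Gamma).
\]
The non-holomorphic part of $II$ is thus multiplication by $B_F$, in analogy with the descriptions in \cite{cfg} and \cite{bcfg}. By the last proof, this part takes values in $\Ker(m_F)$.
\end{rem}

\section{The non-holomorphic term}\label{sec6}

We use the fact that the monodromy group of the family of smooth cubic threefolds is Zariski dense in $\mathrm{Sp}(H^3(X,\bC))$; see \cite[Th\'eor\`eme~4]{beauville}.

\begin{thm}\label{independence}
Let $\cU'\subset\cU$ be a non-empty connected open set. Let $\Phi(F,B)$ be a polynomial in $B\in S^2$ whose coefficients are holomorphic functions of $F\in\cU'$. If $\Phi(F,B_F)=0$ for all $F\in\cU'$, then $\Phi=0$.
\end{thm}

\begin{proof}
We may assume that $\cU'$ is a ball, and we lift it to the universal cover $\widetilde\cU$ of $\cU$. There the local system $H^3$ is a constant symplectic space with a real structure, and $s\mapsto E_s$ is a holomorphic map to its Lagrangian Grassmannian $LG$.

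Fix $s\in\cU'$. Every complement of $E_s$ is spanned by the entries of $\varphi+\gamma\omega$ for a unique matrix $\gamma$. For $\gamma=\beta_s$ this complement is Lagrangian. By Proposition~\ref{splitting}(1), it is therefore Lagrangian exactly when $\gamma-\beta_s$ is symmetric, that is, when $\gamma$ is symmetric. We obtain an isomorphism of algebraic varieties
\[
\{W\in LG\mid W\cap E_s=0\}\lra S^2,\qquad W\longmapsto B(s,W)=x^t\gamma x .
\]
It depends holomorphically on $s$, and $B_s=B(s,\overline{E_s})$.

Give the second factor of $\cU'\times\widetilde\cU$ the conjugate complex structure. The function
\[
(s,s')\longmapsto\Phi\big(s,B(s,\overline{E_{s'}})\big)
\]
is holomorphic on the open set where $E_s\cap\overline{E_{s'}}=0$. This set is connected, being the complement of a proper analytic subset. The function vanishes on the diagonal of $\cU'$, which is a totally real submanifold of maximal dimension. Hence it vanishes identically.

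Now fix $s$, and let $s'$ run through the translates of $s$ under the deck group. The spaces $\overline{E_{s'}}$ form an orbit of the monodromy group, which is Zariski dense in $LG$. So the polynomial $\Phi(s,\cdot)$ vanishes on a Zariski dense subset of $S^2$, and it is zero.
\end{proof}

\section{Asymptotic directions}\label{sec7}

As in \cite{cfp}, a point $[\xi]\in\bP T\cong\bP^9$ is called an \emph{asymptotic direction} if $II(\Gamma)(\xi,\xi)=0$ for all $\Gamma\in J^2_F$. By Theorem~\ref{main}, the scheme of asymptotic directions is defined by the five quadrics
\[
\xi\longmapsto\partial_iD_\xi^2(H+B_FF),\qquad i=0,\dots,4 .
\]
We say that five quadrics are \emph{transversal} if their differentials are independent at every common zero in $\bP T$. We will replace $B_F$ by an arbitrary quadric and let it tend to infinity. This requires some dimension estimates; the first one is known (see \cite{ar}).

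\begin{lem}\label{general}
For $F$ in a non-empty Zariski open subset of $\cU$, the following hold.
\begin{enumerate}
\item For $v\ne0$, the matrix $M_v$ has rank at least $3$. The points $[v]$ where the rank is $3$ form a set of dimension at most $1$.
\item The points $[\xi]\in\bP T$ of rank $2$ form a set of dimension at most $3$.
\item The triples $([\xi],[v],[p])$ with $\xi\in T$ of rank $2$, $p\in\Im\xi$ and $M_vp=0$ form a set of dimension at most $4$.
\item There are only finitely many pairs of subspaces $K,\Pi\subset V$, of dimensions $2$ and $3$, such that $f(K,\Pi,\Pi)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
View $\Sym V$ as the ring of differential operators with constant coefficients, and $\xi$ as an element of $\Sym^2V$. Each condition says that $F$ is annihilated by a subspace of $\Sym^3V$ depending on parameters. If there are $d$ parameters and the subspace has dimension at least $d'$, then for general $F$ the set of solutions has dimension at most $d-d'$.

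(1) The matrix $M_v$ vanishes on a subspace $\Lambda\subset V$ if and only if $v\cdot\Lambda\cdot V$ annihilates $F$. For $\dim\Lambda=3$ we have $(d,d')=(10,12)$, and for $\dim\Lambda=2$ we have $(d,d')=(10,9)$.

(2) The subspace is $\xi\cdot V$, and $(d,d')=(8,5)$.

(3) The subspace is $\xi\cdot V+vp\cdot V$. Two non-proportional quadrics have at most one linear syzygy, up to scalars. So $(d,d')=(13,9)$ if $\xi$ and $vp$ are not proportional, and $(d,d')=(8,5)$ if they are.

(4) The subspace is $K\cdot\Sym^2\Pi$. We have $(d,d')=(12,12)$ if $K\not\subset\Pi$, and $(d,d')=(8,9)$ if $K\subset\Pi$.
\end{proof}

\begin{prop}\label{infinity}
Let $F$ be as in Lemma~\ref{general}, and let $\gamma$ be a general symmetric matrix. Then the five quadrics $\xi\mapsto\tr(M_w\,\xi\gamma\xi)$, where $w$ runs through a basis of $V$, are transversal.
\end{prop}

\begin{proof}
We have to exclude the pairs $([\xi],[v])\in\bP T\times\bP V$ such that
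\begin{align}
\tr(M_w\,\xi\gamma\xi)&=0\quad\text{for all }w\in V,\label{conda}\\
\tr(M_v\,\xi\gamma\eta)&=0\quad\text{for all }\eta\in T.\label{condb}
\end{align}
These are the singular points of the divisor $\tr(M_v\,\xi\gamma\xi)=0$ in $\bP T\times\bP V$. As $\gamma$ varies, these divisors form a linear system with base locus $\Sigma=\{\xi M_v\xi=0\}$. By Bertini's theorem, it suffices to consider pairs in $\Sigma$. We will divide $\Sigma$ into five constructible sets. On each of them, the number of independent linear conditions imposed on $\gamma$ by \eqref{conda} and \eqref{condb} will exceed the dimension of the set. This implies the statement.

For $([\xi],[v])\in\Sigma$, put
\[
\Pi=\Im\xi,\qquad K=\{w\in V\mid f(w,\Pi,\Pi)=0\},\qquad r=\dim\Pi,\qquad k=\dim K .
\]
Then $v\in K$, and the restrictions of the polar quadrics to $\Pi$ form a space of dimension $5-k$. They have no common zero in $\bP\Pi$, so $5-k\ge r$. They are also annihilated by $\xi\in\Sym^2\Pi$, so $r\neq1$. Moreover $r\le3$, because a quadric vanishing on a hyperplane has rank at most $2$. Let $\Pi^\perp\subset S^1$ be the space of linear forms vanishing on $\Pi$, and set
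\[
N=\{x^tM_vp\mid p\in\Pi\}\subset\Pi^\perp .
\]
Let $e$ be the dimension of the image of $N\cdot\Pi^\perp$ in $R^2_F$.

We claim that \eqref{conda} and \eqref{condb} impose at least $5-k+e$ conditions. As $\gamma$ varies, $\xi\gamma\xi$ runs through $\Sym^2\Pi$, so \eqref{conda} imposes $5-k$ conditions. Now restrict to the matrices $\gamma$ with $\xi\gamma\xi=0$, all of which satisfy \eqref{conda}. Write $\xi=\sum u_iu_i^t$, where $u_1,\dots,u_r$ is a basis of $\Pi$. Condition \eqref{condb} says that the quadric
\[
x^tM_v\xi\gamma x=\sum_i(x^tM_vu_i)(u_i^t\gamma x)
\]
lies in $J^2_F$. The forms $u_i^t\gamma x$ can be chosen arbitrarily in $\Pi^\perp$, so this quadric runs through $N\cdot\Pi^\perp$. We get $e$ further conditions, as claimed.

Assume first that $r=3$, so that $k\in\{1,2\}$. By Lemma~\ref{general}(1), $N\ne0$. The quadrics in $N\cdot\Pi^\perp$ have rank at most $2$, so this space injects into $R^2_F$, and $e\ge2$. For a given $\Pi$, the point $[\xi]$ moves in $\bP(T\cap\Sym^2\Pi)\cong\bP^k$.
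\begin{itemize}
\item Let $k=1$. The quadric $\partial_vF$ contains the plane $\bP\Pi$, so it has rank $3$ or $4$. Hence $[v]$ lies on the threefold $H=0$, and the quadric contains a $1$-dimensional family of planes. The set of pairs has dimension at most $3+1+1=5$, and there are at least $6$ conditions.
\item Let $k=2$. By Lemma~\ref{general}(4), there are finitely many $(K,\Pi)$. The set of pairs has dimension at most $1+2=3$, and there are at least $5$ conditions.
\end{itemize}

Assume now that $r=2$. The polar quadrics restrict to a space of binary quadrics of dimension exactly $2$. So $k=3$, and $\Pi$ determines $[\xi]$.
\begin{itemize}
\item Let $\dim N=2$. By Lemma~\ref{general}(2), the set of pairs has dimension at most $3+2=5$. The space $N\cdot\Pi^\perp$ has dimension $5$. It meets $J^2_F$ in dimension at most $1$, since a pencil of quadrics in three variables contains a member of rank at most $2$. Thus $e\ge4$, and there are at least $6$ conditions.
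\item Let $\dim N=1$. By Lemma~\ref{general}(3), the set of pairs has dimension at most $4$. The space $N\cdot\Pi^\perp$ has dimension $3$ and consists of reducible quadrics. Thus $e=3$, and there are at least $5$ conditions.
\item Let $N=0$. Then $M_v$ has rank $3$ and $\Pi=\Ker M_v$. By Lemma~\ref{general}(1), the set of pairs has dimension at most $1$, and there are at least $2$ conditions.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{CY}
For $F$ outside a nowhere dense real analytic subset of $\cU$, the five quadrics $II(F_i)$ are transversal. For such $F$, the scheme of asymptotic directions is a smooth Calabi--Yau fourfold of degree $32$, and the general quadric in the image of $II$ has rank $10$.
\end{thm}

\begin{proof}
Consider the triples $(F,t,B)\in\cU\times\bC\times S^2$ for which the quadrics $\partial_iD_\xi^2(tH+BF)$ are transversal. The spaces $\bP T$ form a projective bundle over $\cU$, so these triples form a Zariski open set. By Proposition~\ref{infinity} and \eqref{BF}, it contains a point with $t=0$. It therefore contains a point with $t\ne0$ and, after rescaling $(t,B)$, a point with $t=1$.

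Hence the pairs $(F,B)$ for which transversality fails at $t=1$ form a proper algebraic subset of $\cU\times S^2$. Its preimage under the real analytic map $F\mapsto(F,B_F)$ is a closed real analytic subset of $\cU$. It has empty interior by Theorem~\ref{independence}.

A smooth complete intersection of five quadrics in $\bP^9$ has dimension $4$ and degree $32$. It is simply connected by the Lefschetz theorem, and its canonical bundle is trivial by adjunction. Finally, every quadric of the system is smooth along the base locus, by transversality. The general one is smooth elsewhere by Bertini's theorem.
\end{proof}

\begin{rem}
Unlike Theorems~\ref{A} and~\ref{B}, Theorem~\ref{CY} does not hold for all smooth cubics. For the Fermat cubic, Example~\ref{fermat} gives the quadric $\xi_{12}\xi_{34}+\xi_{13}\xi_{24}+\xi_{14}\xi_{23}$ and the four others obtained by permuting the indices. Those four vanish on the linear space $\xi_{01}=\dots=\xi_{04}=0$. So the asymptotic directions contain a $4$-dimensional quadric, and they cannot form a smooth complete intersection.
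\end{rem}

\end{document}
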